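\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\db}[1]{\mathbf{D}^b(#1)}
\newcommand{\dsg}[1]{\mathbf{D}^{\mathrm{gr}}_{\mathrm{Sg}}(#1)}
\newcommand{\lto}{\longrightarrow}
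\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}

\title[Orlov's Theorem by Exchange]{Orlov's Theorem by an Exchange of Simple and Free Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Orlov's theorem comparing the graded category of
singularities of a Gorenstein algebra with the derived category of its
projective scheme. These categories are the quotients of the derived
category of graded modules by the free modules and by the simple modules.
Instead of lifting the quotients to subcategories, we observe that in
forming a quotient one may exchange the simple modules of low degree for the
free modules of low degree. The theorem follows by using this observation
and its dual.
\end{abstract}

\maketitle

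\section*{Introduction}

A connected graded Noetherian algebra $A$ over a field $\kk$ comes with two
distinguished families of graded modules, the free modules $A(j)$ and the
simple modules $\kk(j)$. Each family determines a quotient of the bounded
derived category $\cD=\db{\gr A}$ of finitely generated graded modules.
Killing the free modules gives the graded category of singularities
$\dsg{A}$. Killing the simple modules gives $\db{\qgr A}$, which is the
derived category of coherent sheaves on $X$ when $A$ is the homogeneous
coordinate ring of a projective variety $X$.

Orlov \cite[Th.~2.5]{Or} discovered that if $A$ is Gorenstein with parameter
$a$, then one of these quotients embeds in the other, and the complement is
generated by an exceptional collection of length $|a|$. For hypersurfaces
this underlies the correspondence between coherent sheaves and B-branes in
Landau--Ginzburg models.

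Orlov's proof lifts both quotients to subcategories of $\cD$ and compares
the orthogonals of the two lifts. One lift is given by derived global
sections and rests on finiteness theorems of noncommutative projective
geometry \cite{AZ}. The other comes from free resolutions and duality; Burke
and Stevenson \cite{BS} describe its existence as perhaps the key insight of
the proof. The same plan is followed in the generalizations \cite{BS,BrS}
and in the recent accounts \cite{BDF,Ge}. The simplest version known to us
is due to Iyama and Yang \cite[\S 2.2]{IY}; see also \cite{HIMO} and
\cite[\S 6]{IKU}. They replace global sections by duality, prove a criterion
for a Verdier quotient to be realized as a subcategory, verify it for each
of the two quotients, and observe that one lift contains the other. This
gives the embeddings, and the complements require a further argument. For
Calabi--Yau hypersurfaces there are also geometric proofs by variation of
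GIT quotients \cite{Seg,Sh}.

In this paper we prove the theorem without lifting either quotient. Let
$\cS_{<j}$, $\cS_{\ge j}$ be generated by the simple modules lying in the
indicated degrees, and $\cP_{<j}$, $\cP_{\ge j}$ by the free modules with
generators in those degrees. The quotients $\cD/\cS_{<0}$ and $\cD/\cP_{<0}$
are both equivalent to the category $\cD_{\ge0}$ of complexes living in
nonnegative degrees. Hence, in any quotient of $\cD$, we may exchange
$\cS_{<0}$ for $\cP_{<0}$, provided that whatever else is killed lies in
$\cD_{\ge0}$ (Proposition~\ref{low}). For a Gorenstein algebra, duality
turns this into a second exchange, of $\cS_{\ge0}$ for $\cP_{\ge a}$
(Proposition~\ref{high}). When $a=0$, the two exchanges are the whole proof:
\[
\db{\qgr A}=\cD/(\cS_{<0},\cS_{\ge0})\simeq\cD/(\cP_{<0},\cS_{\ge0})
\simeq\cD/(\cP_{<0},\cP_{\ge0})=\dsg{A}.
\]
When $a\ne0$, the same two steps leave $|a|$ free or simple modules unkilled,
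and these are the exceptional collection. We obtain the full statement
(Theorem~\ref{main}), for noncommutative algebras and with all components
admissible, and then its geometric form (Corollary~\ref{geom}).

The two ingredients are Orlov's: the decompositions of
\cite[Lemma~2.3]{Or}, which we reprove without resolutions, and the use of
the duality $\RHom_A(-,A)$. That duality makes global sections unnecessary
is taken from \cite{HIMO,IY}. What we believe to be new is the passage
through the mixed quotient in the middle of the chain above. It replaces the
realization criterion, the construction of the two lifts, and the
computation of their orthogonals.

\section{Quotients of the Derived Category of a Graded Algebra}

\subsection{Decompositions and Verdier Quotients}

Subcategories of triangulated categories are assumed to be strictly full and
triangulated. We write $\cT=\langle\cA_1,\dots,\cA_r\rangle$ if the
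subcategories $\cA_j$ generate $\cT$ under shifts and cones and
$\Hom(\cA_l,\cA_j)=0$ for $l>j$. In this case the inclusion of the first
component has a left adjoint, and the inclusion of the last one has a right
adjoint. A subcategory whose inclusion has both adjoints is
\textsf{admissible}. As in \cite{Or}, we reserve the term
\textsf{semiorthogonal decomposition} for the case where all components are
admissible. An object $E$ listed as a component stands for the subcategory
it generates, and is required to be \textsf{exceptional}:
$\Hom^*(E,E)=\kk$, where $\Hom^*(X,Y)=\bigoplus_s\Hom(X,Y[s])$.

We denote by $\cT/(\cB,\cN)$ the Verdier quotient by the subcategory
generated by $\cB$ and $\cN$. By the universal property, it can be formed in
two steps, in either order. We use two standard facts (see \cite{Ve,BK}).
\begin{enumerate}
\item[(Q1)] If $\cT=\langle\cA,\cB\rangle$ or $\cT=\langle\cB,\cA\rangle$,
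then $\cA\to\cT/\cB$ is an equivalence.
\item[(Q2)] If $\Hom(X,\cN)=0$ or $\Hom(\cN,Y)=0$, then the map
$\Hom_{\cT}(X,Y)\to\Hom_{\cT/\cN}(X,Y)$ is bijective.
\end{enumerate}
They have the following well-known consequence.

\begin{lemma}\label{formal}
Let $\cT=\langle\cA,\cB\rangle$ (respectively $\cT=\langle\cB,\cA\rangle$),
and let $\cN\subset\cA$. Then
\begin{enumerate}
\item[(a)] the functor $\cA/\cN\to\cT/(\cB,\cN)$ is an equivalence;
\item[(b)] the functors from $\cA/\cN$ and $\cB$ to $\cT/\cN$ are fully
faithful, and $\cT/\cN=\langle\cA/\cN,\cB\rangle$ (respectively
$\cT/\cN=\langle\cB,\cA/\cN\rangle$).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), divide both sides of the equivalence (Q1) by $\cN$. For (b), it is
enough by symmetry to treat the first case. Since $\Hom(\cB,\cN)=0$,
morphisms out of objects of $\cB$ are unchanged in $\cT/\cN$, by (Q2). So
$\cB$ embeds, and $\cT/\cN=\langle\cA',\cB\rangle$, where $\cA'$ is
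generated by the image of $\cA$. In the sequence
$\cA/\cN\to\cA'\to\cT/(\cB,\cN)$ the second functor is an equivalence by
(Q1), and the composition is one by (a). Hence so is the first.
\end{proof}

\subsection{The Exchange in Low Degrees}

Let $A=\bigoplus_{j\ge0}A_j$ be a left and right Noetherian graded algebra
with $A_0=\kk$. Let $\gr A$ be the category of finitely generated graded
right modules, with twists $M(l)_j=M_{l+j}$, and let $\qgr A$ be its quotient
by the finite-dimensional modules. For $M\in\gr A$ the components $M_j$ are
finite-dimensional and vanish for $j\ll0$.

Put $\cD=\db{\gr A}$. Let $\cP$ and $\cS$ be the subcategories generated by
all the modules $A(-l)$ and by all the modules $\kk(-l)$, respectively.
Restricting to $l<j$ or to $l\ge j$ defines $\cP_{<j}$, $\cS_{<j}$ and
$\cP_{\ge j}$, $\cS_{\ge j}$. Thus $\cP$ consists of the perfect complexes
and $\cS$ of the complexes with finite-dimensional cohomology. We have
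projections
\[
q:\cD\lto\cD/\cP=\dsg{A},\qquad \pi:\cD\lto\cD/\cS=\db{\qgr A}.
\]
The first equality is a definition. The second is an instance of a general
fact \cite[Th.~3.2]{Mi}: for a Serre subcategory $\cC$ of any abelian
category $\cA$, the category $\db{\cA/\cC}$ is the quotient of $\db{\cA}$ by
the complexes with cohomology in $\cC$. Finally, let $\cD_{\ge j}$ consist
of all $M\in\cD$ such that $H^*(M)_l=0$ for $l<j$.

\begin{lemma}\label{two}
For all integers $i\le j$ we have
\begin{align}
\cD_{\ge i}&=\langle\kk(-i),\dots,\kk(-j+1),\cD_{\ge j}\rangle
=\langle\cD_{\ge j},A(-j+1),\dots,A(-i)\rangle,\label{finite}\\
\cD&=\langle\cS_{<j},\cD_{\ge j}\rangle
=\langle\cD_{\ge j},\cP_{<j}\rangle.\label{infinite}
\end{align}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{finite} for $j=i+1$. The general case follows by
iteration, and \eqref{infinite} by taking the union over $i$.

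For any $M\in\cD$ we have $\Hom^*(A(-i),M)=H^*(M)_i$. So $A(-i)$ is
exceptional and has no nonzero morphisms to $\cD_{\ge i+1}$. If
$M\in\cD_{\ge i}$, a homogeneous basis of $H^*(M)_i$ gives a morphism to $M$
from a finite sum of shifts of $A(-i)$, and its cone lies in
$\cD_{\ge i+1}$. This proves the second decomposition.

The truncation $M\mapsto M_{\ge i+1}=\bigoplus_{l>i}M_l$ is exact, so it
acts on $\cD$. The natural map $M_{\ge i+1}\to M$ is invertible for
$M\in\cD_{\ge i+1}$. Hence any morphism from such an $M$ to $\kk(-i)$ factors
through $\kk(-i)_{\ge i+1}=0$. Applying this to the shifts of the kernel of
$A(-i)\to\kk(-i)$, we get
$\Hom^*(\kk(-i),\kk(-i))=\Hom^*(A(-i),\kk(-i))=\kk$. Lastly, any
$M\in\cD_{\ge i}$ is isomorphic to $M_{\ge i}$, and $M_{\ge i}/M_{\ge i+1}$
is a bounded complex of finite sums of copies of $\kk(-i)$. This proves the
first decomposition.
\end{proof}

\begin{proposition}\label{low}
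For any subcategory $\cN\subset\cD_{\ge j}$, the inclusion of $\cD_{\ge j}$
in $\cD$ induces equivalences
\[
\cD/(\cS_{<j},\cN)\xleftarrow{\ \sim\ }\cD_{\ge j}/\cN
\xrightarrow{\ \sim\ }\cD/(\cP_{<j},\cN).
\]
In particular,
\begin{equation}\label{tails}
\cD_{\ge j}/\cS_{\ge j}\simeq\db{\qgr A},\qquad
\cD_{\ge j}/\cP_{\ge j}\simeq\dsg{A}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{formal}(a) to the two decompositions \eqref{infinite}.
\end{proof}

\section{Gorenstein Algebras and Their Projective Schemes}

\subsection{Duality and the Exchange in High Degrees}

\begin{definition}
The algebra $A$ is \textsf{Gorenstein} with \textsf{parameter} $a\in\ZZ$ if
it has finite injective dimension over itself on both sides and
$\RHom_A(\kk,A)\cong\kk(a)[-n]$ for some $n$.
\end{definition}

From now on $A$ is Gorenstein, and $A^\circ$ denotes the opposite algebra.
As for any Noetherian algebra of finite injective dimension on both sides,
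the functors $D=\RHom_A(-,A)$ and $D^\circ=\RHom_{A^\circ}(-,A)$ are
mutually quasi-inverse anti-equivalences between $\db{\gr A}$ and
$\db{\gr A^\circ}$ (see \cite[Prop.~3.5]{Ye}). We have
\begin{equation}\label{dual}
D(A(-l))\cong A(l),\qquad D(\kk(-l))\cong\kk(l+a)[-n].
\end{equation}
Applying $D^\circ$ to the second formula shows that $A^\circ$ is Gorenstein
with the same parameter. By \eqref{dual}, $D$ also induces anti-equivalences
of $\dsg{A}$ with $\dsg{A^\circ}$ and of $\db{\qgr A}$ with
$\db{\qgr A^\circ}$.

Let $\cU_j$ consist of all $M\in\cD$ such that
$DM\in\cD_{\ge1-j}(A^\circ)$. By \eqref{dual},
\begin{equation}\label{inU}
\cP_{<j}\subset\cU_j,\qquad\cS_{<j-a}\subset\cU_j.
\end{equation}

\begin{proposition}\label{high}
For any subcategory $\cN\subset\cU_j$, the inclusion of $\cU_j$ in $\cD$
induces equivalences
\[
\cD/(\cN,\cS_{\ge j-a})\xleftarrow{\ \sim\ }\cU_j/\cN
\xrightarrow{\ \sim\ }\cD/(\cN,\cP_{\ge j}).
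\]
\end{proposition}

\begin{proof}
The functor $D$ takes $\cU_j$, $\cS_{\ge j-a}$, $\cP_{\ge j}$ onto the
subcategories $\cD_{\ge1-j}$, $\cS_{<1-j}$, $\cP_{<1-j}$ of
$\db{\gr A^\circ}$. So this is Proposition~\ref{low} for $A^\circ$.
\end{proof}

\subsection{Comparison of the Two Quotients}

\begin{theorem}[Orlov]\label{main}
Suppose that the connected graded Noetherian algebra $A$ is Gorenstein with
parameter $a$, and let $i\in\ZZ$.
\begin{enumerate}
\item[(i)] For $a>0$ there exist a fully faithful exact functor
$\Phi_i:\dsg{A}\to\db{\qgr A}$ and a semiorthogonal decomposition
\[
\db{\qgr A}=\langle\pi A(-i-a+1),\dots,\pi A(-i),\Phi_i\dsg{A}\rangle.
\]
\item[(ii)] For $a<0$ there exist a fully faithful exact functor
$\Psi_i:\db{\qgr A}\to\dsg{A}$ and a semiorthogonal decomposition
\[
\dsg{A}=\langle q\kk(-i),\dots,q\kk(-i+a+1),\Psi_i\db{\qgr A}\rangle.
\]
\item[(iii)] For $a=0$ the triangulated categories $\dsg{A}$ and
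$\db{\qgr A}$ are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $b=|a|$. For $a\ge0$ and for $a<0$, respectively, we have
\begin{align}
\db{\qgr A}=\cD/\cS&\simeq\cD/(\cP_{<0},\cS_{\ge0})
\simeq\cD/(\cP_{<0},\cP_{\ge b})\simeq\cD_{\ge0}/\cP_{\ge b},\label{plus}\\
\dsg{A}=\cD/\cP&\simeq\cD/(\cS_{<0},\cP_{\ge0})
\simeq\cD/(\cS_{<0},\cS_{\ge b})\simeq\cD_{\ge0}/\cS_{\ge b}.\label{minus}
\end{align}
In each line the first and last equivalences come from
Proposition~\ref{low} with $j=0$. The middle one comes from
Proposition~\ref{high}, applied to $\cP_{<0}\subset\cU_a$ in \eqref{plus}
and to $\cS_{<0}\subset\cU_0$ in \eqref{minus}. These inclusions follow from
\eqref{inU} and the sign of $a$. For $a=0$ we have
$\cD/(\cP_{<0},\cP_{\ge b})=\dsg{A}$, which proves (iii).

All the functors involved are induced by inclusions into $\cD$. Hence
\eqref{plus} sends every object of $\cD_{\ge0}\cap\cU_a$ to itself, and
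\eqref{minus} does the same for $\cD_{\ge0}\cap\cU_0$. By \eqref{inU}, this
applies to $A(-l)$ in the first case and to $\kk(-l)$ in the second,
whenever $0\le l<b$.

Now take $\cN=\cP_{\ge b}$ if $a>0$ and $\cN=\cS_{\ge b}$ if $a<0$. By
Lemma~\ref{formal}(b), the decompositions \eqref{finite} descend to the
right-hand side of \eqref{plus} or \eqref{minus}:
\[
\cD_{\ge0}/\cN=\langle\kk,\dots,\kk(-b+1),\cD_{\ge b}/\cN\rangle
=\langle\cD_{\ge b}/\cN,A(-b+1),\dots,A\rangle.
\]
The subcategory $\cD_{\ge b}/\cN$ occurs both last and first, so it is
admissible. By \eqref{tails} it is equivalent to $\dsg{A}$ if $a>0$ and to
$\db{\qgr A}$ if $a<0$. We obtain embeddings $\Phi'$ and $\Psi$ with
admissible images such that
\begin{align*}
\db{\qgr A}&=\langle\Phi'\dsg{A},\pi A(-a+1),\dots,\pi A\rangle
&&\text{if }a>0,\\
\dsg{A}&=\langle q\kk,\dots,q\kk(a+1),\Psi\db{\qgr A}\rangle
&&\text{if }a<0.
\end{align*}
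The same holds for $A^\circ$. Transporting it by $D^\circ$, which reverses
the order of the components, we obtain embeddings $\Phi$ and $\Psi'$ with
admissible images such that
\begin{align*}
\db{\qgr A}&=\langle\pi A,\dots,\pi A(a-1),\Phi\dsg{A}\rangle
&&\text{if }a>0,\\
\dsg{A}&=\langle\Psi'\db{\qgr A},q\kk(-1),\dots,q\kk(a)\rangle
&&\text{if }a<0.
\end{align*}

The twists act on both quotients by autoequivalences. For either sign of $a$
the exceptional objects above are twists of one another, one of them occurs
as a first component, and one occurs as a last component. So each of them
generates an admissible subcategory. It remains to twist the decomposition
containing $\Phi$ by $(-i-a+1)$ and the one containing $\Psi$ by $(-i)$.
This gives (i) and (ii), with $\Phi_i$ and $\Psi_i$ the conjugates of $\Phi$
and $\Psi$ by these twists.
\end{proof}

\begin{remark}
These functors agree with Orlov's. Following objects through the proof, we
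find natural isomorphisms $\Phi_i(qM)\cong\pi M$ for
$M\in\cD_{\ge i}\cap\cU_i$ and $\Psi_i(\pi M)\cong qM$ for
$M\in\cD_{\ge i-a}\cap\cU_i$. These intersections are the lifts of $\dsg{A}$
and $\db{\qgr A}$ through which the functors are defined in \cite{Or,IY}.
Our proof does not use the fact that they are equivalent to the quotients.
\end{remark}

\begin{example}
Let $a=0$, and put $M=D^\circ(A_{\ge1})\in\cU_0$. Dualizing the sequence
$0\to A_{\ge1}\to A\to\kk\to0$ gives an exact triangle
$\kk[-n]\to A\to M$, so $M\in\cD_{\ge0}$ as well. Therefore the equivalence
(iii) takes $\pi A\cong\pi M$ to $qM\cong q\kk[1-n]$, in agreement with the
computation in \cite[\S 2]{BDF}.
\end{example}

\subsection{Cones over Projective Schemes}

The geometric form of the theorem, \cite[Th.~2.13]{Or}, is a special case,
and we recall the standard reduction. The conditions $d>0$ and
$H^0(X,\cO_X)=\kk$ below are implicit in \cite{Or}.

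\begin{corollary}\label{geom}
Let $X$ be a projective Gorenstein scheme of dimension $d>0$ with
$H^0(X,\cO_X)=\kk$. Let $\cL$ be a very ample line bundle with
$\omega_X\cong\cL^{-r}$ and $H^p(X,\cL^j)=0$ for $0<p<d$ and all $j$. Then
Theorem~\ref{main} applies to $A=\bigoplus_{j\ge0}H^0(X,\cL^j)$ with $a=r$,
and in it one may replace $\db{\qgr A}$ by $\db{\coh X}$ and $\pi A(j)$ by
$\cL^j$.
\end{corollary}

\begin{proof}
By Serre's theorem \cite{Ser}, $A$ is Noetherian and there is an equivalence
$\qgr A\simeq\coh X$ taking $\pi A(j)$ to $\cL^j$. For $j>0$, a nonzero
section of $\cL^{-j}$ times a suitable section of $\cL^j$ would be a nonzero
constant. Then $\cL^j$ would be trivial, which is impossible since $d>0$.
Thus $A=\bigoplus_{j\in\ZZ}H^0(X,\cL^j)$. It follows that the local
cohomology $H^p_{\mathfrak m}(A)$ at $\mathfrak m=A_{\ge1}$ vanishes for
$p\le1$ and equals $\bigoplus_jH^{p-1}(X,\cL^j)$ for $p\ge2$. So $A$ is
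Cohen--Macaulay of dimension $d+1$. Its canonical module is the graded dual
of $H^{d+1}_{\mathfrak m}(A)$, which is $A(-r)$ by Serre duality. A canonical
module $\omega_A$ has finite injective dimension and satisfies
$\RHom_A(\kk,\omega_A)\cong\kk[-d-1]$ (see \cite[\S 3.6]{BH}). Hence $A$ is
Gorenstein with parameter $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} M.~Artin, J.~J.~Zhang, \emph{Noncommutative projective
schemes}, Adv. Math. \textbf{109} (1994), 228--287.

\bibitem{BK} A.~Bondal, M.~Kapranov, \emph{Representable functors, Serre
functors, and mutations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989),
1183--1205.

\bibitem{BDF} M.~K.~Brown, S.~Dey, G.~Fatin, G.~Li, M.~Sayrafi, T.~Tribone,
\emph{Orlov's functors in Macaulay2}, arXiv:2603.23176.

\bibitem{BrS} M.~K.~Brown, P.~Sridhar, \emph{Orlov's theorem for
dg-algebras}, arXiv:2312.17422.

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge
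Stud. Adv. Math. \textbf{39}, Cambridge Univ. Press, 1993.

\bibitem{BS} J.~Burke, G.~Stevenson, \emph{The derived category of a graded
Gorenstein ring}, Commutative Algebra and Noncommutative Algebraic Geometry
II, MSRI Publ. \textbf{68}, 2015; arXiv:1507.00830.

\bibitem{Ge} V.~G\'elinas, \emph{Contributions to the stable derived
categories of Gorenstein rings}, arXiv:2610.32074.

\bibitem{HIMO} M.~Herschend, O.~Iyama, H.~Minamoto, S.~Oppermann,
\emph{Representation theory of Geigle--Lenzing complete intersections},
arXiv:1409.0668.

\bibitem{IKU} O.~Iyama, Y.~Kimura, K.~Ueyama, \emph{Cohen--Macaulay
representations of Artin--Schelter Gorenstein algebras of dimension one},
arXiv:2404.05925.

\bibitem{IY} O.~Iyama, D.~Yang, \emph{Quotients of triangulated categories
and equivalences of Buchweitz, Orlov, and Amiot--Guo--Keller}, Amer. J.
Math. \textbf{142} (2020), 1641--1659; arXiv:1702.04475.

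\bibitem{Mi} J.~Miyachi, \emph{Localization of triangulated categories and
derived categories}, J. Algebra \textbf{141} (1991), 463--483.

\bibitem{Or} D.~Orlov, \emph{Derived categories of coherent sheaves and
triangulated categories of singularities}, Algebra, Arithmetic, and
Geometry, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009, 503--531.
Numbering follows arXiv:math/0503632.

\bibitem{Seg} E.~Segal, \emph{Equivalences between GIT quotients of
Landau--Ginzburg B-models}, Comm. Math. Phys. \textbf{304} (2011), 411--432.

\bibitem{Ser} J.-P.~Serre, \emph{Faisceaux alg\'ebriques coh\'erents}, Ann.
of Math. \textbf{61} (1955), 197--278.

\bibitem{Sh} I.~Shipman, \emph{A geometric approach to Orlov's theorem},
Compos. Math. \textbf{148} (2012), 1365--1389; arXiv:1012.5282.

\bibitem{Ve} J.-L.~Verdier, \emph{Des cat\'egories d\'eriv\'ees des
cat\'egories ab\'eliennes}, Ast\'erisque \textbf{239} (1996).

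\bibitem{Ye} A.~Yekutieli, \emph{Dualizing complexes over noncommutative
graded algebras}, J. Algebra \textbf{153} (1992), 41--84.

\end{thebibliography}

\end{document}
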